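\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\End}{{\sf End}}
\newcommand{\END}{{\sf END}}
\newcommand{\Mod}{{\sf Mod}}
\newcommand{\PMod}{{\sf PMod}}
\newcommand{\Id}{{\sf Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\ot}{\otimes}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Peter--Weyl theorem for partial comodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

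\begin{document}

\begin{abstract}
We prove that every partial comodule over the Hopf algebra of a compact quantum group is a direct sum of finite-dimensional simple partial comodules, and we classify the simple ones by means of ergodic actions on finite-dimensional algebras. The main step is to show that, in any comodule algebra, a central idempotent generates a finite-dimensional semisimple comodule subalgebra. Cosemisimplicity alone is not sufficient: a cosemisimple Hopf algebra attached to $\mathfrak{osp}(1|2)$ has an infinite-dimensional simple partial comodule.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The partial representations of a finite group are governed by a finite groupoid \cite{DEP}. Over the complex numbers they are therefore completely reducible, and the irreducible ones can be listed. Partial representations of a Hopf algebra $H$ were introduced in \cite{ABVparreps}. They are the modules over an algebra $H_{par}$, and each of them is obtained by compressing a global module, its dilation, by a projection \cite{ABVdilations}. Recently, Batista, Hautekiet and Vercruysse \cite{BHVglob} related dilations to the action of global modules on partial ones. For finite-dimensional pointed Hopf algebras in characteristic zero, they deduced that partial modules are the modules over an algebra in the category of global modules. What remains hard to control is the size of the algebras involved. Already for Sweedler's four-dimensional Hopf algebra, $H_{par}$ is infinite-dimensional. For semisimple $H$, complete reducibility was conjectured in \cite[Conjecture 2.8]{ABVdilations}, and it was checked for several small Hopf algebras in \cite{BHSV}.

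In order to treat algebraic groups and quantum groups, one has to pass to partial comodules \cite{ABCQV}. Here the finiteness problem is more basic, because the fundamental theorem of comodules fails: a partial comodule need not contain any nonzero finite-dimensional subobject. A Hopf algebra is called regular if each of its partial comodules is a sum of finite-dimensional ones. Regularity was studied in \cite{BHVcomonad}, where it is shown that a finite-dimensional $H$ is regular exactly when $(H^*)_{par}$ is finite-dimensional, and that connected linear algebraic groups have no partial comodules besides the global ones. A construction of partial comodules from idempotents in coideal subalgebras was given in \cite{BHSV}.

In this article we settle both regularity and complete reducibility for all compact quantum groups. Their Hopf algebras, called CQG algebras, include the group algebras of all discrete groups, the Drinfeld--Jimbo deformations of compact Lie groups, the free orthogonal, unitary and permutation quantum groups, and the finite-dimensional Kac algebras. Our main result (Theorem~\ref{th:main}) states that \emph{every partial comodule over a CQG algebra $H$ is a direct sum of finite-dimensional simple partial comodules}. More precisely, there is an equivalence of actegories over the global comodules
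\[
\PMod^H\simeq\prod_{(B,e)}{}_B\Mod^H .
\]
Here $B$ runs over the finite-dimensional semisimple comodule algebras with trivial coinvariants, and $e$ over the central idempotents that generate $B$ as a comodule algebra. These algebras are exactly the torsion coactions that occur in the Baum--Connes theory of quantum groups \cite{Meyer,Voigt17}, so known results on torsion become classifications of partial comodules. We carry this out for discrete groups and for the quantum permutation groups. The finite-dimensional case of the theorem gives the conjecture of \cite{ABVdilations} for Kac algebras. Our method does not apply to semisimple Hopf algebras without a compatible C$^*$-structure, but no complex example of this kind is known to us.

The proof has two parts. In Section~\ref{se:central} we show, for any Hopf algebra with bijective antipode, that the dilation of a partial comodule is a union of relative Hopf modules over comodule algebras generated by a central idempotent. In Section~\ref{se:finite} we prove that over a CQG algebra every such comodule algebra is finite-dimensional and semisimple (Theorems~\ref{th:finite} and \ref{th:semisimple}). The idea for finite-dimensionality is the pigeonhole argument behind Dietzmann's lemma in group theory. A long word must repeat a letter, and repeated letters can be collected and cancelled. Since a comodule has no preferred basis of letters, we replace counting by an estimate for projections on a tensor power. The same estimate extends the theorem of Rudin--Schneider and Burns on central idempotents in group algebras \cite{RS,Burns} to compact quantum groups. It also yields a semiprimeness theorem for comodule algebras. For group-graded rings, supports of central idempotents have recently been studied by \"Oinert \cite{Oinert}.

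Section~\ref{se:PW} contains the main theorem and its applications. In Section~\ref{se:osp} we show that it cannot be extended to all cosemisimple Hopf algebras. For the one attached to $\mathfrak{osp}(1|2)$ we determine all partial comodules, and we find that the Weyl algebra is a simple one (Theorem~\ref{th:osp}).

\section{Preliminaries and first results}

We work over $\CC$, and $H$ always denotes a Hopf algebra whose antipode $S$ is bijective. Comodules are right comodules, with coaction $\delta(n)=n_{[0]}\ot n_{[1]}$, and they form the category $\Mod^H$. The subcomodule generated by a subset $Z$ is denoted by $\langle Z\rangle$. It is spanned by the elements $n_{[0]}f(n_{[1]})$ with $n\in Z$ and $f\in H^*$.

Comodule algebras are unital, and an ideal is called \emph{costable} if it is a subcomodule. For an element $z$ of a comodule algebra $B$, we write $B_z$ for the subalgebra generated by $\langle z\rangle$. It is the smallest comodule subalgebra containing $z$. A \emph{Hopf module} over $B$ is a comodule $N$ with a left $B$-action such that $\delta(bn)=b_{[0]}n_{[0]}\ot b_{[1]}n_{[1]}$. The category of Hopf modules is denoted by ${}_B\Mod^H$.

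\subsection{Partial comodules}

\begin{definition}[\cite{ABCQV}]
A \emph{partial $H$-comodule} is a vector space $M$ with a linear map $\rho:M\to M\ot H$, $\rho(m)=m^{(0)}\ot m^{(1)}$, such that $m^{(0)}\epsilon(m^{(1)})=m$ and
\begin{align}
&m^{(0)(0)}\ot {m^{(0)(1)}}_{(1)}\ot {m^{(0)(1)}}_{(2)}S(m^{(1)})\nonumber\\
&\qquad= m^{(0)(0)(0)}\ot m^{(0)(0)(1)}\ot m^{(0)(1)}S(m^{(1)}),\label{eq:PC2}\\
&m^{(0)(0)}\ot m^{(0)(1)}S({m^{(1)}}_{(1)})\ot {m^{(1)}}_{(2)}\nonumber\\
&\qquad= m^{(0)(0)(0)}\ot m^{(0)(0)(1)}S(m^{(0)(1)})\ot m^{(1)}\label{eq:PC3}
\end{align}
for all $m\in M$. Morphisms are the linear maps that commute with $\rho$.
\end{definition}

Partial comodules form an abelian category $\PMod^H$, whose kernels, cokernels and direct sums are computed in vector spaces \cite{BHVcomonad}. Ordinary comodules are partial comodules, and we call them \emph{global}. If $M$ is partial and $V$ is global, then $M\ot V$ is a partial comodule for
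\[
m\ot v\mapsto m^{(0)}\ot v_{[0]}\ot m^{(1)}v_{[1]}.
\]
This makes $\PMod^H$ a right actegory over $\Mod^H$, see \cite[Section 2]{BHVglob}.

\subsection{Dilations of partial comodules}

Let $N$ be a comodule. The right $H$-linear map
\[
U:N\ot H\to N\ot H,\qquad n\ot a\mapsto n_{[0]}\ot n_{[1]}a
\]
has inverse $n\ot a\mapsto n_{[0]}\ot S(n_{[1]})a$. For $\phi\in\End(N)$ we put $\phi^\sharp=U(\phi\ot H)U^{-1}$, so that
\begin{equation}\label{eq:sharp}
\phi^\sharp(n\ot 1)=\phi(n_{[0]})_{[0]}\ot\phi(n_{[0]})_{[1]}S(n_{[1]}).
\end{equation}
We use the leg notation for operators on $N\ot H\ot H$. Extension of scalars along $\Delta$ turns a right $H$-linear operator $\Phi$ on $N\ot H$ into an operator $\Delta(\Phi)$ on $N\ot H\ot H$. This operation is multiplicative and $\Delta(U)=U_{12}U_{13}$, hence
\begin{equation}\label{eq:coass}
\Delta(\phi^\sharp)=U_{12}\,\phi^\sharp_{13}\,U_{12}^{-1}.
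\end{equation}

Let $\End(N)\ot H$ act on $N\ot H$, with $H$ acting by left multiplication, and put
\[
\END(N)=\{\phi\in\End(N)\mid \phi^\sharp\in\End(N)\ot H\}.
\]
If $\phi^\sharp=\sum_i\phi_i\ot c_i$, then \eqref{eq:coass} reads $\sum_i\phi_i^\sharp\ot c_i=\sum_i\phi_i\ot\Delta(c_i)$. So $\END(N)$ is a comodule algebra with coaction $\phi\mapsto\phi^\sharp$. A Hopf module structure on $N$ over $B$ is the same thing as a morphism of comodule algebras $L:B\to\END(N)$, $b\mapsto L_b$.

\begin{definition}
A \emph{c-pair} $(N,T)$ consists of a comodule $N$ and a linear projection $T$ of $N$ such that $T^\sharp$ commutes with $T\ot H$. It is \emph{proper} if $\langle T(N)\rangle=N$, and \emph{minimal} if $T$ annihilates no nonzero subcomodule. Morphisms of c-pairs are the colinear maps that commute with the projections.
\end{definition}

For $f\in H^*$ put $T_f(n)=(N\ot f)T^\sharp(n\ot1)$. Then $T_\epsilon=T$, and the condition in the definition says that $T$ commutes with every $T_f$. By \eqref{eq:sharp}, a $T$-stable subcomodule is stable under every $T_f$, and a morphism of c-pairs commutes with every $T_f$.

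The next result is the comodule version of the dilation theorem of \cite{ABVdilations}; compare also the globalization theorem of \cite{SaraccoV}. We include a proof, because for infinite-dimensional $H$ it does not follow by duality.

\begin{proposition}\label{pr:dilation}
\begin{enumerate}[(i)]
\item If $(N,T)$ is a c-pair, then $T(N)$ is a partial comodule for $\rho=(T\ot H)\delta$. Its partial subcomodules are the spaces $T(N')$, where $N'$ is a $T$-stable subcomodule of $N$.
\item The functor $(N,T)\mapsto T(N)$ is an equivalence from the category of proper minimal c-pairs to $\PMod^H$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Counitality is clear. Write $t=T\ot H\ot H$ and let $m\in T(N)$. The two sides of \eqref{eq:PC2} are the images of $m\ot1\ot1$ under $tU_{12}T^\sharp_{13}$ and $tU_{12}tT^\sharp_{13}$. The two sides of \eqref{eq:PC3} are its images under $tT^\sharp_{12}U_{13}$ and $tT^\sharp_{12}tU_{13}$. In both cases they agree, since $t$ is an idempotent that fixes $m\ot 1\ot 1$ and commutes with $T^\sharp_{12}$ and $T^\sharp_{13}$.

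Each $T(N')$ is a partial subcomodule. Conversely, if $M'$ is a partial subcomodule, then $T\langle M'\rangle$ is spanned by the elements $m^{(0)}f(m^{(1)})$ with $m\in M'$. So $T\langle M'\rangle=M'$ and $\langle M'\rangle$ is $T$-stable.

(ii) Let $M$ be a partial comodule. Equip $M\ot H$ with the coaction $M\ot\Delta$ and with the projection $T(m\ot a)=\epsilon(a)\rho(m)$ onto $\rho(M)$. We have
\[
T^\sharp(m\ot a\ot1)=m^{(0)}\ot{m^{(1)}}_{(1)}\ot{m^{(1)}}_{(2)}S(a).
\]
The subcomodule $\overline M=\langle\rho(M)\rangle$ is $T$-stable, and it is spanned by the elements $n=m^{(0)}\ot{m^{(1)}}_{(1)}f({m^{(1)}}_{(2)})$. For such an $n$ we have $T(n)=\rho(m')$, where $m'=m^{(0)}f(m^{(1)})$.

Now $(T\ot H)T^\sharp(n\ot 1)$ is the image of the left side of \eqref{eq:PC3} under $\rho\ot H\ot f$. The image of the right side of \eqref{eq:PC3} under this map is the right side of \eqref{eq:PC2} for $m'$. Finally, the left side of \eqref{eq:PC2} for $m'$ is $T^\sharp(T(n)\ot 1)$. Hence $(\overline M,T)$ is a c-pair. It is proper, and $\rho:M\to T(\overline M)$ is a natural isomorphism of partial comodules.

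For any c-pair $(N,T)$, consider the colinear map
\[
\iota:N\to T(N)\ot H,\qquad n\mapsto T(n_{[0]})\ot n_{[1]}.
\]
Its kernel is the largest subcomodule annihilated by $T$. For $N=\overline M$ it is the restriction of $\rho\ot H$, so $\overline M$ is minimal. In general, $\iota$ restricts to $\rho$ on $T(N)$ and commutes with the projections. If $(N,T)$ is proper and minimal, it is therefore a natural isomorphism $N\to\overline{T(N)}$.
\end{proof}

We call $\overline M$ the \emph{standard dilation} of $M$.

\subsection{Compact quantum groups}

A \emph{CQG algebra} is a Hopf $*$-algebra spanned by the coefficients of its finite-dimensional unitary comodules \cite{DK}. Equivalently, it is the algebra of representative functions on a compact quantum group \cite{Woronowicz}. We will use the following facts, see \cite[Chapter 11]{KS}.
\begin{enumerate}[(C1)]
\item Every finite-dimensional comodule $V$ has an inner product for which $U\in\End(V)\ot H$ is unitary. Tensor products of unitary comodules are unitary, and the orthogonal complement of a subcomodule is a subcomodule. In particular, $H$ is cosemisimple.
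\item The Haar state $h:H\to\CC$ satisfies $h(1)=1$ and $h(aa^*)>0$ for $a\neq0$.
\item There is an algebra map $\chi:H\to\CC$ with $S^2(a)=\chi(a_{(1)})a_{(2)}\chi(S(a_{(3)}))$, such that $Q=(V\ot\chi)\delta$ is diagonalizable with positive eigenvalues on every comodule $V$. If $S^2=\Id$, one can take $\chi=\epsilon$.
\end{enumerate}
Inner products $(x|y)$ are linear in the second variable. For a finite-dimensional comodule $V$, the quantum trace
\begin{equation}\label{eq:qtrace}
\End(V)\to\CC,\qquad \phi\mapsto\tr(Q\phi)
\end{equation}
is colinear. Indeed, write $U=\sum e_{ij}\ot u_{ij}$. Then $e_{kl}^\sharp=\sum e_{ij}\ot u_{ik}S(u_{lj})$, and (C3) gives
\[
\sum_{i,j}Q_{ji}u_{ik}S(u_{lj})=\sum_{j,m}S^2(u_{jm})S(u_{lj})Q_{mk}=Q_{lk}1_H .
\]

\section{Dilations and central idempotents}\label{se:central}

No positivity is needed in this section. We first produce c-pairs from central idempotents, and then show that every c-pair is locally of this form.

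\begin{lemma}\label{le:hopfmodule}
Let $e$ be a central idempotent of a comodule algebra $B$, and let $N\in{}_B\Mod^H$. Then $(N,L_e)$ is a c-pair, so $eN$ is a partial comodule. Suppose moreover that $B=B_e$.
\begin{enumerate}[(i)]
\item The $e$-stable subcomodules of $N$ are its Hopf submodules. A colinear map between Hopf modules that commutes with $e$ is $B$-linear.
\item If $e$ lies in no proper costable ideal of $B$, then $(N,L_e)$ is proper and minimal.
\end{enumerate}
\end{lemma}

\begin{proof}
For $T=L_e$, the operator $T_f$ is the action of $e_{[0]}f(e_{[1]})$. These elements commute with $e$, and they span $X=\langle e\rangle$. This proves the first claim and (i).

For (ii), the space $XB=BX=X+X^2+\cdots$ is a costable ideal containing $e$, so it equals $B$. By \eqref{eq:sharp}, we have $XN'\subseteq\langle eN'\rangle$ for every subcomodule $N'$ of $N$. Hence $N=XBN\subseteq\langle eN\rangle$. If $eN'=0$, then $N'\subseteq BXN'=0$.
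\end{proof}

For a general c-pair, $T$ need not belong to $\END(N)$. The following proposition gets around this.

\begin{proposition}\label{pr:local}
Let $(N,T)$ be a c-pair. For a finite-dimensional subcoalgebra $C\subseteq H$, put
\[
N_C=\{n\in N\mid T^\sharp(n\ot1)\in N\ot C\}.
\]
The spaces $N_C$ are $T$-stable subcomodules whose union is $N$. Each $N_C$ is a Hopf module over a comodule algebra $B=B_e$, where $e$ is a central idempotent that acts as $T$.
\end{proposition}

\begin{proof}
The union is $N$, because every finite subset of $H$ lies in a finite-dimensional subcoalgebra. Put $\gamma(n)=T^\sharp(n\ot 1)$. Since $\gamma T=(T\ot H)\gamma$, the space $N_C$ is $T$-stable.

Evaluating the identity $\Delta(T^\sharp)U_{12}=U_{12}T^\sharp_{13}$ from \eqref{eq:coass} at $n\ot1\ot1$ gives
\[
(N\ot\beta)(\gamma\ot H)\delta(n)=(\delta\ot H)\gamma(n),\qquad\text{where }\beta(x\ot y)=x_{(1)}y\ot x_{(2)}.
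\]
The map $\beta$ has inverse $a\ot c\mapsto c_{(2)}\ot S^{-1}(c_{(1)})a$, which sends $H\ot C$ into $C\ot H$. For $n\in N_C$ we obtain $(\gamma\ot H)\delta(n)\in N\ot C\ot H$, that is, $\delta(n)\in N_C\ot H$. So $N_C$ is a subcomodule.

The restriction $e$ of $T$ to $N_C$ satisfies $e^\sharp\in\End(N_C)\ot C$, so $e\in\END(N_C)$. The comodule $\langle e\rangle$ consists of the restrictions of the $T_f$. Hence $e$ is central in the subalgebra $B$ that they generate.
\end{proof}

\section{Central elements of comodule algebras}\label{se:finite}

In this section and the next, $H$ is a CQG algebra. No finiteness condition and no $*$-structure is assumed on comodule algebras.

\subsection{Finite-dimensionality}

Let $X$ be a finite-dimensional unitary comodule with unitary $u\in\End(X)\ot H$, and let $z\in X$ be a unit vector with $\langle z\rangle=X$. Denote by $P$ the orthogonal projection onto $\CC z$, and consider its average
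\[
\overline P=(\Id\ot h)\big(u(P\ot1)u^*\big)\in\End(X).
\]
For $x\in X$ we have $(x|\overline Px)=h(aa^*)$, where $a=(x|z_{[0]})z_{[1]}$. If $a=0$, then $x$ is orthogonal to $\langle z\rangle=X$. By (C2), $\overline P$ is therefore positive definite. Let $c>0$ be its smallest eigenvalue.

\begin{lemma}\label{le:average}
Let $Y$ be a finite-dimensional unitary comodule. Every nonzero subcomodule $W\subseteq X\ot Y$ contains a unit vector $w$ such that $\|(P\ot Y)w\|^2\geq c$.
\end{lemma}

\begin{proof}
Let $p$ be the orthogonal projection onto $W$, and let $\lambda$ be the largest eigenvalue of $p(P\ot Y)p$. We have to show that $\lambda\geq c$. Write $\lambda p-p(P\ot Y)p=yy^*$ with $y\in\End(X\ot Y)$.

If $v$ is the unitary of $Y$, then the unitary of $X\ot Y$ is $u_{13}v_{23}$, and it commutes with $p\ot1$. Moreover, $v_{23}$ commutes with $P\ot Y\ot1$. So $\zeta=u_{13}v_{23}(y\ot1)$ satisfies
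\[
\zeta\zeta^*=\lambda p\ot1-(p\ot1)\,u_{13}(P\ot Y\ot1)u_{13}^*\,(p\ot1).
\]
By (C2), $(\Id\ot h)(\zeta\zeta^*)$ is a positive operator. Hence $\lambda p\geq p(\overline P\ot Y)p\geq cp$.
\end{proof}

The point of the lemma is that $c$ does not depend on $Y$ or $W$.

\begin{theorem}\label{th:finite}
Let $H$ be a CQG algebra and $B$ an $H$-comodule algebra. If $z\in B$ is central and algebraic over $\CC$, then $B_z$ is finite-dimensional.
\end{theorem}

\begin{proof}
We may assume that $z\neq0$. Let $r$ be the degree of its minimal polynomial. Make $X=\langle z\rangle$ unitary with $\|z\|=1$, and let $P$ and $c$ be as above. The spaces $F_n=(\CC1+X)^n$ are finite-dimensional subcomodules with union $B_z$. For $n\geq 1$, multiplication induces a surjective colinear map
\[
\pi:X^{\ot n}\to F_n/F_{n-1}.
\]
Let $W$ be the orthogonal complement of its kernel, which is a subcomodule. For $1\leq i\leq n$, let $\sigma_i:X^{\ot(n-1)}\to X^{\ot n}$ be the isometry that inserts $z$ in position $i$. Then $P_i=\sigma_i\sigma_i^*$ is the projection $P$ acting on the $i$-th factor. Take $w\in W$.

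Since $z$ is central, the image of $\sigma_i-\sigma_1$ lies in $\ker\pi$. Therefore $\sigma_i^*w=\sigma_1^*w$, and
\begin{equation}\label{eq:symmetric}
\|P_iw\|=\|P_1w\|\qquad\text{for all }i.
\end{equation}
Since $z$ is central and $z^r\in F_{r-1}$, every elementary tensor with at least $r$ factors equal to $z$ lies in $\ker\pi$. Such tensors span the sum of the eigenspaces of $P_1+\dots+P_n$ for the eigenvalues $\geq r$. As $w$ is orthogonal to them,
\begin{equation}\label{eq:exclusion}
\sum_{i=1}^n\|P_iw\|^2\leq(r-1)\|w\|^2 .
\end{equation}
Together, \eqref{eq:symmetric} and \eqref{eq:exclusion} give $n\|P_1w\|^2\leq(r-1)\|w\|^2$ for all $w\in W$.

If $W\neq0$, then Lemma~\ref{le:average} with $Y=X^{\ot(n-1)}$ implies that $nc\leq r-1$. So $F_n=F_{n-1}$ for all $n>(r-1)/c$, and $B_z$ is finite-dimensional.
\end{proof}

\subsection{Semisimplicity}

The first part of the next proposition adapts the trace argument used by Linchenko \cite{Linchenko} for involutory Hopf algebras.

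\begin{proposition}\label{pr:radical}
Let $B$ be a finite-dimensional comodule algebra.
\begin{enumerate}[(i)]
\item The Jacobson radical $J$ of $B$ is costable.
\item If $B$ is semisimple, then there is a coinvariant element $\xi=\sum_ix_i\ot y_i\in B\ot B$ such that $\sum_ix_iy_i=1$ and $\sum_i bx_i\ot y_i=\sum_i x_i\ot y_ib$ for all $b\in B$.
\item If $B$ is semisimple, then every object of ${}_B\Mod^H$ is a direct sum of finite-dimensional simple objects.
\end{enumerate}
\end{proposition}

\begin{proof}
The operator $Q$ from (C3) is an algebra automorphism of $B$. The functional $\tau(b)=\tr(QL_b)$ is colinear by \eqref{eq:qtrace}, and $L_bQ=QL_{Q^{-1}(b)}$ gives
\begin{equation}\label{eq:KMS}
\tau(ab)=\tau(Q^{-1}(b)a).
\end{equation}

(i) The space $I=\{b\in B\mid\tau(Bb)=0\}$ is a two-sided ideal by \eqref{eq:KMS}. It is costable, because colinearity of $\tau$ gives
\[
\tau(ab_{[0]})b_{[1]}=\tau(a_{[0]}b)S^{-1}(a_{[1]}).
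\]
As $Q$ preserves the powers of $J$, the operator $QL_b$ is nilpotent for $b\in J$. Thus $J\subseteq I$.

Conversely, a nonzero idempotent $p$ fixed by $Q$ has $\tau(p)=\tr(Q|_{pB})>0$, so it is not in $I$. The finite-dimensional algebra of $Q$-fixed elements of $I$ therefore consists of nilpotent elements. An eigenvector of $Q$ with eigenvalue $\lambda\neq1$ is nilpotent too, since the positive numbers $\lambda^k$ are distinct. So $I$ is spanned by nilpotent elements. It follows that $\tr(L_b^k)=0$ for all $b\in I$ and $k\geq1$. Hence $I$ is nil, and $I=J$.

(ii) Now $I=0$, so the colinear map
\[
\Phi:B\ot B\to\End(B),\qquad \Phi(x\ot y)(a)=x\,\tau(ya)
\]
is bijective. The element $\xi=\Phi^{-1}(\Id)$ is coinvariant. Both $\sum bx_i\ot y_i$ and $\sum x_i\ot y_ib$ are sent to $L_b$, so they are equal. For $\phi\in\End(B)$ we have $\tr(\phi)=\sum\tau(y_i\phi(x_i))$. Together with \eqref{eq:KMS}, this gives
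\[
\tau(b)=\tr(L_bQ)=\sum_i\tau(y_ibQ(x_i))=\sum_i\tau(x_iy_ib)
\]
for all $b$, whence $\sum x_iy_i=1$.

(iii) A Hopf module $N$ is the sum of the finite-dimensional subobjects $B\langle n\rangle$. If $N'$ is any subobject, choose a colinear projection $\phi:N\to N'$. Then $n\mapsto\sum x_i\phi(y_in)$ is a colinear and $B$-linear projection onto $N'$.
\end{proof}

\begin{theorem}\label{th:semisimple}
Let $H$ be a CQG algebra and let $e$ be a central idempotent of an $H$-comodule algebra $B$. Then $B_e$ is finite-dimensional and semisimple.
\end{theorem}

\begin{proof}
We may assume that $B=B_e$, which is finite-dimensional by Theorem~\ref{th:finite}. Its radical $J$ is costable by Proposition~\ref{pr:radical}. It suffices to show that $J=J^2$, so we may also assume that $J^2=0$. Then $J$ is a bimodule over $A=B/J$.

We construct a colinear multiplicative section of $B\to A$, as in the Wedderburn--Malcev theorem for comodule algebras \cite{SVO}. Choose a colinear section $s$, and put $\omega(a,b)=s(ab)-s(a)s(b)\in J$. Associativity gives
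\[
a\omega(b,b')+\omega(a,bb')=\omega(ab,b')+\omega(a,b)b'.
\]
Take $\sum x_i\ot y_i\in A\ot A$ as in Proposition~\ref{pr:radical}(ii). The map $\eta(a)=\sum\omega(a,x_i)y_i$ is colinear. Substituting $b'=x_i$, multiplying by $y_i$ on the right and summing, we get
\[
\omega(a,b)=a\eta(b)+\eta(a)b-\eta(ab).
\]
Hence $s'=s+\eta$ is a colinear multiplicative section.

Two commuting idempotents that are congruent modulo $J$ are equal. Since $1$ and $e$ are central, it follows that $s'(1+J)=1$ and $s'(e+J)=e$. So $s'(A)$ is a comodule subalgebra containing $e$. It must be all of $B$, and therefore $J=0$.
\end{proof}

\subsection{Two further consequences}

The results of this subsection are not needed later. The first shows that the finiteness hypothesis in \cite[Conjecture A]{BHSV} is automatic for CQG algebras. For group algebras, its second part is due to Rudin--Schneider \cite{RS} and Burns \cite{Burns}.

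\begin{corollary}
Let $e$ be an idempotent of a CQG algebra $H$.
\begin{enumerate}[(i)]
\item If $ee_{(1)}\ot e_{(2)}=e_{(1)}e\ot e_{(2)}$, then the right coideal subalgebra generated by $e$ is finite-dimensional and semisimple.
\item If $e$ is central, then it lies in a finite-dimensional Hopf subalgebra.
\end{enumerate}
\end{corollary}

\begin{proof}
In (i), $e$ is central in the coideal subalgebra it generates, so Theorem~\ref{th:semisimple} applies. For (ii), view $H$ as a comodule algebra over the CQG algebra $H^{cop}\ot H$ by $a\mapsto a_{(2)}\ot a_{(1)}\ot a_{(3)}$. The subcomodules are the subcoalgebras. By Theorem~\ref{th:finite}, $e$ lies in a finite-dimensional subbialgebra, and this is automatically a Hopf subalgebra.
\end{proof}

When $S^2=\Id$, a variant of the estimate works without centrality.

\begin{proposition}\label{pr:semiprime}
Let $H$ be a CQG algebra with $S^2=\Id$. If an $H$-comodule algebra $B$ has no nonzero nilpotent costable ideal, then $B$ is semiprime.
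\end{proposition}

\begin{proof}
Suppose that $z\neq0$ and $zBz=0$. Let $X$, $P$ and $c$ be as in the proof of Theorem~\ref{th:finite}, and fix $n>1/c$. For a finite-dimensional subcomodule $Y\subseteq B$, made unitary, consider the multiplication map
\[
X\ot Y\ot X\ot\cdots\ot Y\ot X\to B
\]
with $n$ copies of $X$. Let $p$ be the orthogonal projection onto the orthogonal complement of its kernel, and let $P_i$ be $P$ acting on the $i$-th copy of $X$. Tensors with $z$ in two of these copies lie in the kernel. As in \eqref{eq:exclusion}, this gives $\sum_i\tr(pP_i)\leq\tr(p)$.

Let $D_i\in\End(X)$ be the partial trace of $p$ over all factors except the $i$-th copy of $X$. It is a positive operator. It is also colinear, because for $S^2=\Id$ the usual evaluation and coevaluation maps are colinear in both orders. By \eqref{eq:qtrace} with $Q=\Id$,
\[
\tr(pP_i)=\tr(D_iP)=\tr(D_i\overline P)\geq c\tr(D_i)=c\tr(p).
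\]
Since $nc>1$, we conclude that $p=0$. As $Y$ was arbitrary, the nonzero costable ideal $BXB$ satisfies $(BXB)^n=0$, a contradiction.
\end{proof}

In particular, $A\# H$ is then semiprime for every semiprime $H$-module algebra $A$. For group algebras this is a theorem of Passman \cite{Passman}. For finite-dimensional $H$ it is the Kac algebra case of the question of Cohen and Fischman \cite{CF}.

\section{The Peter--Weyl theorem}\label{se:PW}

\subsection{The decomposition of the category of partial comodules}

\begin{definition}
A comodule algebra $B$ is \emph{finite homogeneous} if it is finite-dimensional and semisimple and $B^{\co H}=\CC1\neq0$. A \emph{block datum} is a pair $(B,e)$, where $B$ is finite homogeneous and $e$ is a nonzero central idempotent with $B_e=B$. We fix a set $\Bb$ of representatives for the isomorphism classes of block data.
\end{definition}

A finite homogeneous algebra $B$ has no costable left ideals other than $0$ and $B$. Indeed, $B$ is a semisimple object of ${}_B\Mod^H$ by Proposition~\ref{pr:radical}, and its endomorphism algebra is $B^{\co H}=\CC$.

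\begin{theorem}\label{th:main}
Let $H$ be a CQG algebra.
\begin{enumerate}[(i)]
\item Every partial $H$-comodule is a direct sum of finite-dimensional simple partial comodules.
\item The functor
\[
\prod_{(B,e)\in\Bb}{}_B\Mod^H\to\PMod^H,\qquad (N_{B,e})\mapsto\bigoplus_{(B,e)\in\Bb}eN_{B,e}
\]
is an equivalence of right $\Mod^H$-actegories. The factor indexed by $(\CC,1)$ corresponds to the global comodules.
\item The simple partial comodules are the spaces $eN$ with $\rho(m)=em_{[0]}\ot m_{[1]}$, where $(B,e)\in\Bb$ and $N$ is a simple Hopf module over $B$. Both $(B,e)$ and the isomorphism class of $N$ are determined by $eN$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(B,e)$ be a block datum. By Lemma~\ref{le:hopfmodule}, the c-pair $(N,L_e)$ is proper and minimal for every $N\in{}_B\Mod^H$. Combining the same lemma with Proposition~\ref{pr:dilation}, we see that $N\mapsto eN$ is fully faithful and sends simple objects to simple objects. The simple Hopf modules are finite-dimensional by Proposition~\ref{pr:radical}(iii).

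If $N\neq0$, then the kernel of $L:B\to\END(N)$ is a proper costable ideal, hence zero. So $L$ identifies $(B,e)$ with the pair formed by $T=L_e$ and the comodule subalgebra it generates. This pair depends only on the c-pair $(N,T)$, which is the standard dilation of $eN$. Therefore non-isomorphic block data give non-isomorphic simple partial comodules.

Now let $M$ be any partial comodule and $(N,T)$ its standard dilation. By Proposition~\ref{pr:local}, $N$ is the union of the $N_C$, and each $N_C$ is a Hopf module over some $B=B_e$ with $e$ central and acting as $T$. By Theorem~\ref{th:semisimple}, $B$ is finite-dimensional and semisimple.

A coinvariant $b\in B$ commutes with $\langle e\rangle$, as one sees by applying $\delta$ to $be=eb$. So $B^{\co H}$ is a subalgebra of the center of $B$, and it is spanned by orthogonal central idempotents $p_1,\dots,p_s$ with sum $1$. Then $N_C=\bigoplus_jp_jN_C$, and $p_jN_C$ is a Hopf module over the finite homogeneous algebra $p_jB$, which is generated by $p_je$. If $p_jN_C\neq0$, then $p_je\neq0$ by minimality of $(N,T)$, so $(p_jB,p_je)$ is a block datum.

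By Proposition~\ref{pr:radical}(iii), $N$ is thus a sum of simple Hopf modules over block data, on each of which $T$ acts as the given idempotent. Applying $T$, we find that $M$ is a sum, and hence a direct sum, of the simple partial comodules described in (iii). This proves (i) and (iii).

In (ii), both categories are semisimple. The functor preserves direct sums and induces a bijection on isomorphism classes of simple objects, all of which have endomorphism algebra $\CC$. So it is an equivalence. For a global comodule $V$, the tensor product $N\ot V$ is a Hopf module with $B$ acting on the first factor, and $e(N\ot V)=eN\ot V$ as partial comodules. Hence the equivalence respects the actions.
\end{proof}

Recall that the partial comodules which are sums of finite-dimensional ones are exactly the comodules over a coalgebra $H^{par}$ \cite[Section 5]{ABCQV}.

\begin{corollary}
Let $H$ be a CQG algebra. Then $H$ is regular, $\PMod^H\cong\Mod^{H^{par}}$, and the coalgebra $H^{par}$ is cosemisimple. The dilation functor $M\mapsto\overline M$ is exact and preserves finite-dimensionality.
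\end{corollary}

\begin{proof}
This follows from Theorem~\ref{th:main} and the isomorphism $\overline{eN}\cong N$.
\end{proof}

\begin{corollary}
If $K$ is a finite-dimensional Kac algebra, that is, a finite-dimensional Hopf C$^*$-algebra, then $K_{par}$ is finite-dimensional and semisimple.
\end{corollary}

\begin{proof}
The dual $K^*$ is a CQG algebra, and $K_{par}$-modules are the same as partial $K^*$-comodules \cite{ABCQV}. So the cyclic module $K_{par}$ is a direct sum of finite-dimensional simple modules.
\end{proof}

\subsection{Partiality and torsion}

An ergodic action of a compact quantum group on a finite-dimensional C$^*$-algebra is called a \emph{torsion coaction}. It is of \emph{permutation type} if the C$^*$-algebra is not simple \cite{Voigt17}. Every torsion coaction gives a finite homogeneous algebra. For the converse, we use that a separable algebra in a multitensor C$^*$-category is isomorphic to a special C$^*$-Frobenius algebra \cite[Theorem 4.13]{GYZ}.

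\begin{corollary}\label{co:torsion}
Let $H$ be a CQG algebra.
\begin{enumerate}[(i)]
\item Every finite homogeneous algebra is isomorphic to a torsion coaction.
\item Every simple partial comodule is of the form $T(N)$ for a c-pair in which $N$ is a finite-dimensional unitary comodule and $T$ is an orthogonal projection.
\item All partial comodules are global if and only if there is no torsion coaction of permutation type.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) By Proposition~\ref{pr:radical}(ii), a finite homogeneous $B$ is separable in the C$^*$-tensor category of finite-dimensional comodules. By the quoted theorem, $B$ can be made a unitary comodule in such a way that the adjoint of its multiplication is a bimodule map. Then each $L_b^*$ commutes with all right multiplications, so $L(B)$ is a $*$-subalgebra of $\End(B)$. Its coaction $\phi\mapsto\phi^\sharp$ preserves $*$, because $U$ is unitary.

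(ii) A simple Hopf module $N$ is a quotient, hence a subobject, of some $B\ot V$ with $V$ finite-dimensional and unitary. A central idempotent of the C$^*$-algebra $B$ is self-adjoint, so it acts on $N$ as an orthogonal projection.

(iii) By Theorem~\ref{th:main}, all partial comodules are global exactly when $\Bb=\{(\CC,1)\}$. In any other block datum, $e\neq0,1$ and $B$ is not simple. Conversely, if $B$ is finite homogeneous and has a central idempotent $e\neq0,1$, then $(B_e,e)$ is a block datum by Theorem~\ref{th:semisimple}.
\end{proof}

For instance, the duals of $SU_q(2)$ and of the free orthogonal and unitary quantum groups $O_n^+$ and $U_n^+$, $n\geq2$, are torsion-free \cite{Voigt11,AD}. This means that their torsion coactions are the algebras $\End(V)$ with $V$ irreducible. All partial comodules of these quantum groups are therefore global.

\subsection{The group case}

Let $H=\CC\Gamma$ for an arbitrary group $\Gamma$. In a finite homogeneous algebra, every nonzero homogeneous element is invertible and the degree one part is $\CC$. So these algebras are the twisted group algebras $\CC_\psi F$ of the finite subgroups $F\subseteq\Gamma$. A central idempotent $e$ generates $\CC_\psi F$ as a graded algebra if and only if its support generates $F$. The graded automorphisms of $\CC_\psi F$ are given by the linear characters of $F$, and its simple graded modules are the shifts of $\CC_\psi F$, indexed by the cosets $Fg$. Writing $b_x$ for the component of $b$ in degree $x$, we obtain the following.

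\begin{corollary}
Every partial $\CC\Gamma$-comodule is a direct sum of the simple partial comodules
\[
e\,\CC_\psi F,\qquad\rho(b)=\sum_{x\in F}eb_x\ot xg .
\]
They are parametrized by a finite subgroup $F$, a class $[\psi]\in H^2(F,\CC^\times)$, a coset $Fg$, and a nonzero central idempotent $e\in\CC_\psi F$ whose support generates $F$, taken up to twisting by linear characters of $F$. In particular, all partial comodules are global if and only if $\Gamma$ is torsion-free.
\end{corollary}

For $\Gamma=S_3$ the list contains eighteen simple objects of dimension $1$, two of dimension $2$ and one of dimension $5$. Hence $((\CC S_3)^*)_{par}$ has dimension $51$. This algebra was studied with the help of a computer in \cite{BHSV}.

\subsection{The quantum permutation case}

Let $H$ be the CQG algebra of the quantum permutation group $S_n^+$, where $n\geq4$. Choose $q\in(0,1]$ with $(q+q^{-1})^2=n$, and let $V_j$ be the irreducible representation of $SU_q(2)$ of spin $j$. The category of finite-dimensional $H$-comodules is unitarily monoidally equivalent to the category of representations of $SU_q(2)$ of integer spin, and the comodule algebra $\CC^n$ corresponds to $\End(V_{1/2})$, see \cite{Banica,DRVV,Voigt17}. Define integers $a_k$ by $a_0=0$, $a_1=1$ and $a_{k+1}=(n-2)a_k-a_{k-1}$.

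\begin{corollary}
The simple partial comodules of $S_n^+$ that are not global are parametrized by the triples $(Y,k,l)$ with $\varnothing\neq Y\subsetneq\{1,\dots,n\}$ and $k,l\geq1$. The one indexed by $(Y,k,l)$ has dimension $|Y|\,a_ka_l$.
\end{corollary}

\begin{proof}
By Proposition~\ref{pr:radical}(ii), the finite homogeneous algebras are the separable algebras with trivial coinvariants, so they are preserved by monoidal equivalences. By Corollary~\ref{co:torsion}(i) and the torsion-freeness of the dual of $SU_q(2)$, they are the algebras $B^{(j)}$ corresponding to $\End(V_j)$.

For integer $j$, the algebra $B^{(j)}$ is a matrix algebra. For $j=k-\frac12$, the bimodule $V_j\ot V_{1/2}^*$ gives a colinear Morita equivalence between $B^{(j)}$ and $\CC^n$. The central idempotents $e_Y$ of $B^{(j)}$ are then indexed by the subsets $Y\subseteq\{1,\dots,n\}$.

Let $e_Y\neq0,1$. By Theorem~\ref{th:semisimple}, it generates a finite homogeneous subalgebra that is not simple. This subalgebra is isomorphic to some $B^{(j')}$ with $j'\neq 0$, so it contains the unique spin one component of $B^{(j)}$. That component generates $\End(V_j)$: its highest weight vector is a raising operator, whose powers are highest weight vectors for all the components. Thus $(B^{(j)},e_Y)$ is a block datum.

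The simple Hopf modules over $\End(V_j)$ for $SU_q(2)$ are the $V_j\ot V_{j'}$. Only $V_j$ has dimension $2j+1$, so by Schur's lemma $\End(V_j)$ has no nontrivial colinear automorphism. The block data $(B^{(j)},e_Y)$ are therefore pairwise non-isomorphic.

The simple Hopf modules of integer spin are those with $j'=l-\frac12$. Since $S^2=\Id$ on $H$, the dimension of the corresponding $H$-comodule is the quantum dimension $[2k]_q[2l]_q=na_ka_l$. The characters of $H$ form the group $S_n$, which acts on this Hopf module and permutes the idempotents $e_{\{i\}}$ transitively. Each $e_{\{i\}}$ therefore cuts out a subspace of dimension $a_ka_l$.
\end{proof}

\section{The cosemisimple case}\label{se:osp}

The statement of Theorem~\ref{th:main} makes sense for any cosemisimple Hopf algebra. We now show that it is false in this generality.

Let $\gf=\gf_0\oplus\gf_1$ be the Lie superalgebra $\mathfrak{osp}(1|2)$. Its bracket induces a bijection from the symmetric square of $\gf_1$ onto $\gf_0$. Let $K$ be the Hopf algebra generated by $U(\gf)$ and a grouplike element $g$, with
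\[
g^2=1,\qquad gxg=(-1)^{|x|}x,\qquad\Delta(x)=x\ot1+g^{|x|}\ot x
\]
for homogeneous $x\in\gf$. Let $H=K^\circ$ be its finite dual. The $H$-comodules are the locally finite $\gf$-supermodules. The $H$-comodule algebras are the superalgebras with a locally finite action of $\gf$ by superderivations. Finite-dimensional $\gf$-supermodules are completely reducible \cite{DH}, so $H$ is cosemisimple.

Let $A$ be a quotient of $U(\gf)$ by a graded ideal. Adjoin to $A$ an odd element $u$ such that $u^2=1$ and $ua=au$ for all $a\in A$, and call the resulting superalgebra $A[u]$. We let $\gf$ act on it by supercommutators. This action is locally finite, because that of $\gf_0$ is and $K$ is a finitely generated $U(\gf_0)$-module. So $A[u]$ is an $H$-comodule algebra. The central idempotent $e=\frac12(1+u)$ satisfies
\[
g\cdot e=1-e,\qquad x\cdot e=xu\quad\text{for }x\in\gf_1.
\]
Hence $e$ generates $A[u]$ as a comodule algebra and lies in no proper costable ideal. We write $\UU=U(\gf)[u]$.

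\begin{theorem}\label{th:osp}
Let $H$ be the cosemisimple Hopf algebra defined above.
\begin{enumerate}[(i)]
\item The functor $\Mod^H\times{}_\UU\Mod^H\to\PMod^H$, $(V,N)\mapsto V\oplus eN$, is an equivalence.
\item For each $A$ as above, $eA[u]\cong A$ is a partial comodule whose partial subcomodules are exactly the two-sided ideals of $A$.
\item There is an infinite-dimensional simple partial $H$-comodule, and $\PMod^H$ is not semisimple.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $(N,T)$ be a proper minimal c-pair. For $k\in K\to H^*$, the operator $T_k$ is the adjoint action $k\cdot T=k_{(1)}TS(k_{(2)})$. So $T$ and $T'=g\cdot T$ are central in the $K$-module algebra $B\subseteq\End(N)$ generated by $T$.

An even central idempotent is annihilated by every superderivation. Hence $TT'$ and $(1-T)(1-T')$ are $K$-linear projections of $N$, and the latter vanishes by minimality. This splits $N$ functorially into a part where $T=\Id$, which gives a global comodule, and a part where $T'=1-T$. Assume that $N$ equals the second part.

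Then $u=2T-1$ is an odd central involution of $B$, annihilated by $\gf_0$. For $x\in\gf_1$ put $y(x)=\frac12(x\cdot u)u$. Applying $x$ to $ub=bu$ shows that $x\cdot b$ is the supercommutator $[y(x),b]$, for all $b\in B$. The map $y$ is $\gf_0$-linear, and we extend it to a $\gf_0$-linear map on $\gf$ by $y([x,x'])=[y(x),y(x')]$ for $x,x'\in\gf_1$. By the Jacobi identity, $x\cdot b=[y(x),b]$ holds for all $x\in\gf$. For $x\in\gf_0$ and $x'\in\gf$, this gives $[y(x),y(x')]=x\cdot y(x')=y([x,x'])$.

So $y$ is a morphism of Lie superalgebras. Together with $u$, it defines a morphism of $K$-module algebras $\UU\to B$ that sends $e$ to $T$. Thus $N$ is a Hopf module over $\UU$ with $T=L_e$. The claim now follows from Lemma~\ref{le:hopfmodule} and Proposition~\ref{pr:dilation}.

(ii) By the same two results, the partial subcomodules of $eA[u]$ are the spaces $eI$, where $I$ is a costable left ideal of $A[u]$. A graded left ideal is stable under supercommutators with $\gf$ if and only if it is two-sided. Since $A[u]=eA\times(1-e)A$ and $g$ interchanges the two factors, the spaces $eI$ are exactly the ideals of $eA\cong A$.

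(iii) Give the Weyl algebra $\CC\langle a,b\rangle/(ab-ba-1)$ the grading in which $a$ and $b$ are odd. The elements $a$, $b$, $a^2$, $b^2$ and $ab+ba$ span a copy of $\gf$, so the Weyl algebra is a graded quotient of $U(\gf)$. It is simple and infinite-dimensional, so by (ii) it is an infinite-dimensional simple partial comodule.

Finally, take $A=U(\gf)$. A complement to the augmentation ideal in $\PMod^H$ would be a one-dimensional ideal annihilated by $\gf_0$. No such ideal exists, because $U(\gf)$ is a free $U(\gf_0)$-module.
\end{proof}

\begin{remark}
A left $U(\gf)$-module with a compatible locally finite adjoint action is a Harish-Chandra bimodule. So the non-global part of $\PMod^H$ consists of Harish-Chandra superbimodules equipped with a compatible odd involution. The algebra $\UU$ also shows that Theorem~\ref{th:finite} fails for this $H$.
\end{remark}

\begin{thebibliography}{99}

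\bibitem{ABCQV} M. M. S. Alves, E. Batista, F. Castro, G. Quadros, J. Vercruysse, \emph{Partial corepresentations of Hopf algebras}, J. Algebra 577 (2021), 74--135.

\bibitem{ABVparreps} M. M. S. Alves, E. Batista, J. Vercruysse, \emph{Partial representations of Hopf algebras}, J. Algebra 426 (2015), 137--187.

\bibitem{ABVdilations} M. M. S. Alves, E. Batista, J. Vercruysse, \emph{Dilations of partial representations of Hopf algebras}, J. London Math. Soc. 100 (2019), 273--300.

\bibitem{AD} Y. Arano, K. De Commer, \emph{Torsion-freeness for fusion rings and tensor C$^*$-categories}, J. Noncommut. Geom. 13 (2019), 35--58.

\bibitem{Banica} T. Banica, \emph{Symmetries of a generic coaction}, Math. Ann. 314 (1999), 763--780.

\bibitem{BHSV} E. Batista, W. Hautekiet, P. Saracco, J. Vercruysse, \emph{Towards a classification of simple partial comodules of Hopf algebras}, arXiv:2310.12728.

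\bibitem{BHVcomonad} E. Batista, W. Hautekiet, J. Vercruysse, \emph{A comonadicity theorem for partial comodules}, arXiv:2205.08596.

\bibitem{BHVglob} E. Batista, W. Hautekiet, J. Vercruysse, \emph{Globalization and the biactegory of partial modules}, arXiv preprint, June 2025.

\bibitem{Burns} R. G. Burns, \emph{Central idempotents in group rings}, Canad. Math. Bull. 13 (1970), 527--528.

\bibitem{CF} M. Cohen, D. Fischman, \emph{Hopf algebra actions}, J. Algebra 100 (1986), 363--379.

\bibitem{DRVV} A. De Rijdt, N. Vander Vennet, \emph{Actions of monoidally equivalent compact quantum groups and applications to probabilistic boundaries}, Ann. Inst. Fourier 60 (2010), 169--216.

\bibitem{DK} M. S. Dijkhuizen, T. H. Koornwinder, \emph{CQG algebras: a direct algebraic approach to compact quantum groups}, Lett. Math. Phys. 32 (1994), 315--330.

\bibitem{DH} D. \v{Z}. Djokovi\'c, G. Hochschild, \emph{Semisimplicity of 2-graded Lie algebras II}, Illinois J. Math. 20 (1976), 134--143.

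\bibitem{DEP} M. Dokuchaev, R. Exel, P. Piccione, \emph{Partial representations and partial group algebras}, J. Algebra 226 (2000), 505--532.

\bibitem{GYZ} L. Giorgetti, W. Yuan, X. Zhao, \emph{Separable algebras in multitensor C$^*$-categories are unitarizable}, arXiv:2312.12019.

\bibitem{KS} A. Klimyk, K. Schm\"udgen, \emph{Quantum groups and their representations}, Springer, 1997.

\bibitem{Linchenko} V. Linchenko, \emph{Nilpotent subsets of Hopf module algebras}, in: Groups, rings, Lie and Hopf algebras, Kluwer, 2003, 121--127.

\bibitem{Meyer} R. Meyer, \emph{Homological algebra in bivariant K-theory and other triangulated categories II}, Tbilisi Math. J. 1 (2008), 165--210.

\bibitem{Oinert} J. \"Oinert, \emph{Central idempotents in group-graded rings}, arXiv:2605.20008.

\bibitem{Passman} D. S. Passman, \emph{Semiprime and prime crossed products}, J. Algebra 83 (1983), 158--178.

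\bibitem{RS} W. Rudin, H. Schneider, \emph{Idempotents in group rings}, Duke Math. J. 31 (1964), 585--602.

\bibitem{SaraccoV} P. Saracco, J. Vercruysse, \emph{Geometric partial comodules over flat coalgebras in Abelian categories are globalizable}, J. Pure Appl. Algebra 228 (2024).

\bibitem{SVO} D. \c{S}tefan, F. Van Oystaeyen, \emph{The Wedderburn--Malcev theorem for comodule algebras}, Comm. Algebra 27 (1999), 3569--3581.

\bibitem{Voigt11} C. Voigt, \emph{The Baum--Connes conjecture for free orthogonal quantum groups}, Adv. Math. 227 (2011), 1873--1913.

\bibitem{Voigt17} C. Voigt, \emph{On the structure of quantum automorphism groups}, J. Reine Angew. Math. 732 (2017), 255--273.

\bibitem{Woronowicz} S. L. Woronowicz, \emph{Compact matrix pseudogroups}, Comm. Math. Phys. 111 (1987), 613--665.

\end{thebibliography}

\end{document}
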